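# A Smooth Bounce in Perturbative String Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct four-dimensional bouncing cosmologies of the type II string which are smooth, geodesically complete and weakly coupled at all times. The perturbative bounces reviewed by Kounnas and Toumbas use a $\delta$-function S-brane that violates the null energy condition. Above two dimensions they also use an approximate equation of state, and we show that they do not survive the exact one-loop thermodynamics. Our solutions need no brane and obey the null energy condition. They are based on an explicit tachyon-free worldsheet theory, in which space is a lens space and the central charge exceeds the critical value by $1/105$. We prove that its one-loop vacuum energy is negative. This energy reflects the rolling dilaton at weak coupling. In the two-derivative effective action up to genus one, we prove that the bounce occurs for an open set of initial data, with shear and radiation included. The expansion parameters are numerically small, but cannot be made arbitrarily small.

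## 1 Introduction

Followed backwards in time, the expanding Universe of general relativity ends in a singularity [1]. A quantum theory of gravity should either explain this beginning or replace it. The simplest replacement is a bounce, where an earlier contraction turns into expansion. In string theory one would like the bounce to take place at weak coupling and low curvature, so that it can be calculated.

The closest approach to this goal that we know is the class of thermal type II ${\cal N}=(4,0)$ cosmologies [2,3,4], reviewed by Kounnas and Toumbas [5]. Fluxes remove the Hagedorn instability, and an S-brane at the maximal temperature joins two cold phases. The coupling stays small throughout. However, the brane is a distributional source whose tension is fixed by the matching conditions, and the Einstein frame metric has a kink there. The scale factor must be stationary exactly when the temperature is critical, which requires tuned initial data. In $d>2$ the partition function is also replaced by that of massless radiation. The second class of models in [5], the supercritical parafermionic cosmologies [6], are exact at tree level, but their geometry has singularities behind horizons.

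In this work we obtain a bounce from two standard ingredients: a central charge excess and the torus amplitude. There are four results.

- **(I)** In $d\geq3$ the exact one-loop energy density of the $(4,0)$ models vanishes at the critical temperature. The flat S-brane cosmologies then cease to be solutions (Section 2.1).
- **(II)** There is a tachyon-free type II background on the lens space $S^3/Z_3$, with central charge excess $1/105$ and strictly negative one-loop vacuum energy (Sections 3.1 and 3.2).
- **(III)** Its effective action has an open set of smooth, geodesically complete, weakly coupled bouncing solutions (Section 3.3). At leading order the Einstein frame metric is
$$ds_E^2=-dt_E^2+\Big(45\,\alpha'+\frac{t_E^2}{14}\Big)\,d\Omega_3^2 . \tag{1.1}$$
- **(IV)** These solutions are stable against any finite set of additional modes whose tree-level potential has a local minimum, even a degenerate one (Section 3.3.2).

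Statements (I) and (II) concern the full genus-one amplitude. Statements (III) and (IV) are proved for the two-derivative action up to genus one, which is also the approximation used in [2–5]. We set $\alpha'=1$.

## 2 Bouncing string cosmologies

In a four-dimensional FRW Universe the Hubble parameter obeys
$$\dot H=-4\pi G(\rho+P)+\frac{k}{a^2}. \tag{2.1}$$
Under the null energy condition (NEC), $\rho+P\geq0$, a bounce therefore requires $k=1$. Earlier proposals can be grouped by how they deal with this equation.

- Pre-Big Bang models invoke dilaton potentials or higher derivative terms [7]. It is known that negative energy can change the branch of the solution [8], and recent examples use the thermal scalar [9]. Smooth solutions with all orders in $\alpha'$ exist for suitable choices of a function that has not been computed in string theory [10].
- Instant folded strings give an effective source that violates the NEC [11]. Time-dependent compactifications can evade the lower-dimensional NEC, but a solution of the full string equations remains to be found [12].
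- Closed Universes can bounce without violating the NEC [13]. In these models the scalar potential is chosen for the purpose.
- The WZW three-sphere with a timelike linear dilaton is an exact closed string cosmology [14]. It begins at infinite coupling. Chu and Kutasov have shown that small current-current perturbations of the static three-sphere lead to singularities in the effective theory [15].

We shall start from the last of these and cure both of its problems. The idea of making the central charge excess small is due to de Alwis, Polchinski and Schimmrigk [16]. Balancing such an excess against terms of higher order in the coupling is also the basis of the supercritical de Sitter constructions [17].

Consider a compact space of volume $V$, with dilaton $\phi$, and define $y=Ve^{-2\phi}$. Let $\chi$ denote the other modes. Up to genus one, the two-derivative action in the string frame has the form [18,19]
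$$S=\int dt\left[-\frac{\dot y^2}{2Ny}+\frac{y}{2N}|\dot\chi|^2-N\big(y\,U(\chi)+E(\chi)\big)\right]. \tag{2.2}$$
Here $U$ is the tree-level potential, and $E$ is the sum of the one-loop vacuum energy and the energy of any string gas. Norms and gradients refer to the positive metric on field space. In the gauge $N=1$,
$$\frac{\dot y^2}{2y^2}=\frac12|\dot\chi|^2+U+\frac Ey, \tag{2.3}$$
$$\ddot y=2Uy+E, \tag{2.4}$$
$$D_t\dot\chi=-\frac{\dot y}{y}\,\dot\chi-\nabla U-\frac{\nabla E}{y}. \tag{2.5}$$
To keep the coupling bounded we want $y$ to have a minimum. Where $\dot y=0$, these equations give $\ddot y=y(U-\frac12|\dot\chi|^2)$ and $E=-y(U+\frac12|\dot\chi|^2)$. *A non-degenerate minimum thus requires $U>0$ and $E<0$.* For the evolution to be slow, $U$ must also be small.

### 2.1 Thermal $(4,0)$ models at the critical temperature

We first explain why the S-brane does not settle the problem in four dimensions. Let $z(\sigma)$ be the one-loop thermal partition function per unit volume, where $R_0=R_ce^\sigma$ is the radius of the thermal circle. Thermal duality makes $z$ even in $\sigma$. With the definitions of [3,5],
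$$T=T_ce^{-|\sigma|},\qquad P=Tz,\qquad \rho=T\frac{dP}{dT}-P=-T\frac{dz}{d|\sigma|}. \tag{2.6}$$

The function $z$ is an integral over the fundamental domain with measure $d^2\tau\,\tau_2^{-(d+1)/2}$. It can fail to be smooth only through the finitely many light states, which contribute $e^{-\pi\tau_2m^2(\sigma)}$ at large $\tau_2$. Since there are no tachyons, each $m^2(\sigma)$ is smooth and non-negative, so $|\partial_\sigma m^2|\leq C|m|$ near $\sigma=0$. Hence
$$\big|\partial_\sigma e^{-\pi\tau_2m^2}\big|\leq C'\sqrt{\tau_2}. \tag{2.7}$$
For $d\geq3$ this bound is integrable against the measure. By dominated convergence $z$ is continuously differentiable. As it is even, $z'(0)=0$, and
$$\rho(T_c)=0\qquad(d\geq3). \tag{2.8}$$

Now take the contracting phase of a flat solution of [3,5]. Its entropy density $s=dP/dT$ is positive, because $sa^{d-1}$ is a positive constant. So $P>0$, and (2.5) gives $\frac{d}{dt}(yH)=a^{d-1}P>0$. The matching conditions require $H=0$ at the brane, so $H<0$ at all earlier times. Then $s$ increases with time, and so does $\rho$, by $d\rho=Tds$. This gives $\rho(T_c)>0$, contradicting (2.8), and establishes (I).

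The radiation approximation therefore fails at order one near $T_c$. Keeping $d-2$ large directions compact restores a cusp in the partition function, but the cusp is not extensive, and its contribution to $\rho(T_c)$ vanishes as these directions grow. The two-dimensional Hybrid model [2] is unaffected. A negative specific heat near the self-dual point has also been found in the ordinary, tachyonic ensembles [20].

## 3 Supercritical lens space cosmologies

### 3.1 The type II model

The worldsheet theory consists of a timelike supercoordinate with a linear dilaton of slope $Q$, times the supersymmetric WZW model on
$$G=SU(2)_{45}\times SU(2)_7\times SU(2)_2\times SU(3)_3 . \tag{3.1}$$
The subscripts are total levels. On each side there are 17 free fermions in the adjoint of $G$, together with bosonic $SU(2)$ current algebras at levels $43$ and $5$. For the latter we take the diagonal invariants.

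The first factor of $G$ is space, a three-sphere of radius $\sqrt K$ with $K=45$. The other three have central charge $9+\frac17$. Cancellation of the Weyl anomaly requires
$$6Q^2=\epsilon\equiv\frac17-\frac6K=\frac1{105},\qquad Q^2=\frac1{630}. \tag{3.2}$$

Including time there are 18 fermions on each side, and the superghosts cancel two of them. We use the chiral GSO projection that exists in $2$ mod $16$ dimensions [21,22]. In terms of $SO(16)$ characters,
$$Z_F=V_{16}\bar V_{16}+C_{16}\bar C_{16}-O_{16}\bar S_{16}-S_{16}\bar O_{16}. \tag{3.3}$$
Set $a=\theta_4^4$ and $b=\theta_2^4$, so that $\theta_3^4=a+b$. Then
$$\eta^8O_{16}=a^2+ab+\tfrac12b^2,\qquad \eta^8V_{16}=ab+\tfrac12b^2,\qquad \eta^8S_{16}=\eta^8C_{16}=\tfrac12b^2 .$$
Substitution gives $|\eta|^{16}Z_F=|a\bar b|^2-{\rm Re}\,[(a\bar b)^2]$, that is,
$$Z_F=\frac{2\,\big({\rm Im}\,\theta_4^4\bar\theta_2^4\big)^2}{|\eta|^{16}}\;\geq\;0 . \tag{3.4}$$
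*The sum over spin structures is a perfect square.* Modular invariance is visible in this form, since ${\rm Im}\,(a\bar b)$ changes sign under $\tau\to\tau+1$ and is multiplied by $-|\tau|^4$ under $\tau\to-1/\tau$.

The model on $G$ itself still has the instabilities of [15]. The massless fields that multiply $J^a\bar J^b$ have a cubic potential, proportional to the product of the left and right structure constants. We remove it by a $Z_3$ orbifold acting on the left-movers, of the lens space type studied in [23]. With $\omega=e^{2\pi i/3}$, the generator is
$$e^{2\pi i\,v\cdot H}={\rm diag}(\omega,\omega^{-1})\ \text{ in each }SU(2),\qquad {\rm diag}(\omega,1,\omega^{-1})\ \text{ in }SU(3). \tag{3.5}$$
Here $H$ denotes the total Cartan currents, so the supercurrent is invariant. Space becomes $S^3/Z_3$. The left-moving symmetry is broken to $U(1)^5$, while the right-moving group $G_R$ is unbroken.

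The twisted sectors are obtained by spectral flow, $L_0\to L_0\pm v\cdot H+h_v$, with
$$h_v=\frac{45+7+2+3}{9}=\frac{19}{3}. \tag{3.6}$$
Level matching holds because $3h_v$ is an integer. This condition and $\epsilon>0$ select $K=45$ as the smallest admissible level. The torus integrand is
$${\cal Z}=\frac13\sum_{n=-1}^{1}\sum_{l=0}^{2}{\cal Z}[n,l], \tag{3.7}$$
$${\cal Z}[n,l]=|\eta|^2\,{\rm Tr}\,(-1)^F e^{2\pi il(v\cdot H+nh_v)}\,q^{L_0+n\,v\cdot H+n^2h_v-c/24}\,\bar q^{\bar L_0-c/24}.$$
The trace runs over the bosonic WZW states tensored with the four sectors in (3.3). The factor $|\eta|^2$ comes from the time direction and the ghosts. On each side it cancels the oscillators of one Cartan current. It therefore leaves non-negative multiplicities, no larger than those in the trace.

A level-matched state of weight $h$ contributes $(-1)^Fe^{-\pi\tau_2(m^2-Q^2)}$, with $m^2=4h-2$. There are three kinds of states.

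- The untwisted $V_{16}\bar V_{16}$ sector has $m^2\geq0$. The massless states are $\psi^i\bar\psi^a$, where $i$ is a Cartan index and $a$ is in the adjoint of $G_R$. Their net multiplicity in (3.7) is $4\times16=64$. The next level has $m^2=3/K=1/15$.
- Every other untwisted sector contains a spinor of weight 1, so $m^2\geq2$.
- The twisted sectors have $m^2>4$.

To see the last point, take an $SU(2)$ factor of total level $k$ and the bosonic module of spin $j=(\ell-1)/2$, with $1\leq\ell\leq k-1$. The flow adds $\pm\frac23J^3_0+\frac{k-2}9$ to $L_0$. The current oscillators then have energies $p$ and $p\pm\frac23$ with $p\geq1$, all positive. The contribution of this factor to $h_L+h_R$ is thus at least
$$\frac{2j(j+1)}k-\frac{2j}3+\frac{k-2}9=\frac{(\ell-k/3)^2}{2k}+\frac{k+2}{18}-\frac1{2k}. \tag{3.8}$$
This is at least $13/5$ for $k=45$, and at least $3/7$ for $k=7$. The flowed fermions have non-negative weights. Hence $h_L+h_R\geq106/35>3$, and $m^2>4$. *The model is tachyon-free.*

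### 3.2 The one-loop vacuum energy

The vacuum energy is
$$E_{\rm vac}=-\frac{I}{4\pi},\qquad I=\int_{\cal F}\frac{d^2\tau}{\tau_2^{3/2}}\,{\cal Z}. \tag{3.9}$$
With this normalization a bosonic mode contributes $\frac12\sqrt{m^2-Q^2}$.

The 64 massless modes cause the usual infrared divergence of a timelike linear dilaton. It reflects the friction acting on these modes, and not an instability [24]. They must be kept as dynamical variables in (2.2). Accordingly we define their contribution to (3.9) by analytic continuation and take the real part. Cutting them off at any $\tau_2\geq10$ instead leaves the bound below unchanged. We now prove
$$E_{\rm vac}<-40 . \tag{3.10}$$
Throughout, $x=e^{-2\pi\tau_2}$.

**Twisted sectors.** Let ${\cal T}(\tau_2)$ be the sum of $x^{h_L+h_R-1-\epsilon/12}$ over all states of the $n=1$ trace, with no signs, projection or level matching. Then $|{\cal Z}[\pm1,l]|\leq{\cal T}$. We bound ${\cal T}$ at $\tau_2=4/5$, where $x=0.006561\ldots$

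By Poisson resummation, a shifted theta sum is no larger than the unshifted one. The fermions therefore contribute at most
$$2\prod_{p\geq1}(1+x^{p-1/2})^{32}<25 .$$
For each bosonic $SU(2)$, the left-moving ground multiplet and all the oscillators, with null states ignored, multiply the minimal term (3.8) by at most
$$\frac1{1-x^{2/3}}\prod_{p\geq1}\frac{1}{(1-x^p)^4(1-x^{p-2/3})(1-x^{p+2/3})}<\frac43 .$$
The right-moving ground multiplets give $\sum\ell=990$ for $k=45$, and $\sum\ell=21$ for $k=7$. All exponents in ${\cal T}$ exceed 2, by (3.8). Hence
$${\cal T}(4/5)<25\cdot\frac{16}9\cdot990\cdot21\cdot x^2<40,\qquad {\cal T}(\tau_2)<40\,e^{-4\pi(\tau_2-4/5)}\quad(\tau_2\geq4/5). \tag{3.11}$$

**The region $\tau_2<1$.** Here ${\cal Z}[0,0]\geq0$, by (3.4). The six terms with $n=\pm1$ are each less than 40 in modulus.

The two remaining terms are mapped to twisted ones by $\tau\to-1/\tau$, which preserves $\sqrt{\tau_2}\,|{\cal Z}[n,l]|$ up to the exchange of labels. In this region $4/5\leq{\rm Im}(-1/\tau)\leq\tau_2$, so these terms obey the same bound.

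The region has area $1-\pi/6-\sqrt3/4$, and $\int d^2\tau\,\tau_2^{-3/2}<0.054$ over it. Its contribution to $I$ is therefore greater than $-\frac83\cdot40\cdot0.054>-6$.

**The region $\tau_2\geq1$.** The $\tau_1$ integral imposes level matching. By (3.11), the twisted states contribute more than $-80\,e^{-4\pi/5}/4\pi>-1$ to $I$.

For the untwisted states, introduce the sum over the bosonic ground multiplets,
$${\cal P}={\cal P}_{45}\,{\cal P}_7,\qquad {\cal P}_k=\sum_{\ell=1}^{k-1}\ell^2e^{-\pi\tau_2(\ell^2-1)/k}. \tag{3.12}$$
Of the 16 left-moving fermions, four are $Z_3$ neutral, six have charge $\omega$ and six have charge $\omega^2$. Each bosonic ground state therefore gives at least $4\times16$ invariant states in $V_{16}\bar V_{16}$. The spacetime bosons contribute at least $64\,{\cal P}\,e^{\pi Q^2\tau_2}$.

To bound the spacetime fermions from above, we drop the projection and ignore null states. Define
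$$\frac{q^{1/3}O_{16}}{\prod_p(1-q^p)^6}=\sum_{p\geq0}A_pq^p=1+126q+\dots,\qquad \frac{q^{1/3}S_{16}}{\prod_p(1-q^p)^6}=\sum_{p\geq1}B_pq^p=128q+\dots$$
Their contribution is at most $f\,{\cal P}\,e^{\pi Q^2\tau_2}$ in modulus, where $f=2\sum_{p\geq1}A_pB_px^{2p-1}$.

At $\tau=i$ one has $O_{16}=10$ and $S_{16}=2$ exactly. The two series then equal $1.24536\ldots$ and $0.24907\ldots$ In each of them the terms with $p\geq2$ add up to less than $0.0101$. So at $\tau_2=1$,
$$f<2\cdot126\cdot128\,x+\frac{2\,(0.0101)^2}{x}<61 .$$
For $\tau_2\geq1$ it follows that $f<61e^{-2\pi(\tau_2-1)}$. The untwisted contribution to $\int d\tau_1\,{\cal Z}$ is thus at least
$$e^{\pi Q^2\tau_2}\,{\cal P}\,\big(64-61e^{-2\pi(\tau_2-1)}\big)>0. \tag{3.13}$$

For $1\leq\tau_2\leq10$, Poisson resummation gives
$${\cal P}_{45}=\frac{e^{\pi\tau_2/45}}{4\pi}\Big(\frac{45}{\tau_2}\Big)^{3/2},$$
with relative error below $10^{-4}$. Hence ${\cal P}>25\,\tau_2^{-3/2}$, and this range contributes more than
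$$25\int_1^{10}\frac{d\tau_2}{\tau_2^3}\big(64-61e^{-2\pi(\tau_2-1)}\big)>25\Big(31.68-\frac{61}{2\pi}\Big)>549. \tag{3.14}$$

For $\tau_2>10$ we use ${\cal P}-1>4e^{-\pi\tau_2/15}$. This shows that (3.13) exceeds the term $64e^{\pi Q^2\tau_2}$ of the massless modes, so the massive modes contribute positively. The continued integral of the massless term is
$$64\sum_{r\geq0}\frac{(\pi Q^2)^r\,10^{\,r-1/2}}{r!\,(\frac12-r)},$$
which is positive because $10\pi Q^2<0.05$.

Altogether $I>549-6-1=542$. This proves (3.10) and establishes (II).

### 3.3 Cosmological evolutions

Let $\chi=0$ denote the conformal point. There $U$ is stationary, with value
$$U_0=\frac\epsilon3=2Q^2=\frac1{315}. \tag{3.15}$$
Fields in non-trivial representations of $G_R$ have no tadpoles and can consistently be set to zero. These include all the massless scalars and all the inhomogeneous modes. By the spectrum above, the singlets have $m^2\geq8/K=56\,U_0$. At leading order in $U_0/m^2$ they also remain at $\chi=0$.

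Write $E(0)=-{\cal E}$. By (3.10), ${\cal E}>0$ in the vacuum, and also in the presence of a gas whose energy is less than $|E_{\rm vac}|$. The solution of (2.3) and (2.4) is then
$$y=\frac{{\cal E}}{U_0}\cosh^2Qt,\qquad e^{2\phi}=\frac{U_0V_0}{{\cal E}\,\cosh^2Qt}, \tag{3.16}$$
where $V_0=\frac23\pi^2K^{3/2}$ is the volume of the lens space.

For $E=0$ we would recover the linear dilaton of [14]. For $E>0$ the $\cosh$ is replaced by $\sinh$, as in the "Brane regime" of [4,5]. Both of those solutions reach infinite coupling. With $E<0$, the dilaton rises from zero coupling, turns smoothly and returns. In the far past and future, (3.16) approaches the exact conformal field theory of Section 3.1.

The Einstein metric is $ds_E^2=\cosh^2(Qt)\,ds^2$. With $t_E=Q^{-1}\sinh Qt$ it becomes
$$ds_E^2=-dt_E^2+K(1+Q^2t_E^2)\,d\Omega_3^2, \tag{3.17}$$
which is (1.1). It obeys $\dot H_E\leq KQ^2/a_E^2=1/(14a_E^2)$, so by (2.1) the NEC holds at all times. At late times $a_E\propto t_E$, as in the parafermionic cosmologies.

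A massive mode on this background obeys, in terms of $u=\sqrt y\,\chi$ and with its tree-level mass,
$$\ddot u+(m^2-Q^2)\,u=0. \tag{3.18}$$
This holds because $\sqrt y\propto\cosh Qt$. The frequency is real and constant, so at this order the bounce creates no massive particles. It is also the same frequency that appears in (3.9). The vacuum energy computed for the linear dilaton is therefore the appropriate one for the massive modes throughout the bounce.

#### 3.3.1 Dynamical radius, shear and radiation

The one-loop energy exerts a pressure on the massive modes, so we now let them move. We first prove a general criterion.

*Let $D$ be a compact region of field space. Suppose that $U\geq U_0>0$ and $E\geq-E_*$ on $D$, with $E_*>0$, and that $U\geq U_0+\Delta$ on its boundary. Consider a solution with $\chi(0)\in D$, $\dot y(0)=0$ and $y(0)=y_0$, such that*
$$W_0\equiv\frac{E_*}{y_0}-U_0<\min(U_0,\Delta). \tag{3.19}$$
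*Then the solution exists for all $t$, $\chi$ stays in $D$, and $y\geq y_0\cosh\nu t$ with $\nu^2=U_0-W_0$.*

By time reversal it suffices to take $t\geq0$. Define
$$W=\frac12|\dot\chi|^2+(U-U_0)+\frac{E+E_*}{y}. \tag{3.20}$$
Each term is non-negative in $D$. The constraint (2.3) gives $W(0)=W_0$, and (2.5) gives
$$\dot W=-\frac{\dot y}y\Big(|\dot\chi|^2+\frac{E+E_*}y\Big). \tag{3.21}$$
As long as $\chi\in D$ and $y\geq y_0$, equation (2.4) implies
$$\frac{\ddot y}{y}\geq2U_0-\frac{E_*}{y_0}=\nu^2>0 .$$
Hence $\dot y>0$ for $t>0$, and $W$ decreases. Since $W\leq W_0<\Delta$, the field cannot reach the boundary of $D$. The same inequality bounds $\dot\chi$, and (2.3) then bounds $\dot y/y$. The solution therefore continues for all time, which proves the criterion.

The solutions obtained in this way fill an open set of phase space. Indeed (3.19) is an open condition, and the surface $\dot y=0$ is transverse to the flow.

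If $\chi=0$ is the only critical point of $U$ in $D$, they also converge to it. From $\ddot y\geq\nu^2y$ we get $\dot y/y\geq\nu\tanh\nu t$, so (3.21) gives $\int|\dot\chi|^2dt<\infty$. All higher derivatives of $\chi$ are bounded, so $\dot\chi$ and $\ddot\chi$ tend to zero. Then (2.5) gives $\nabla U\to0$.

We apply the criterion to the four-dimensional action
$$S=\int d^4x\sqrt{-g}\left[e^{-2\phi}\Big(\frac R2+2(\nabla\phi)^2-\frac{H_{\mu\nu\rho}H^{\mu\nu\rho}}{24}-\frac1{21}\Big)-\Lambda_1+P\right]. \tag{3.22}$$
The constant $1/21$ is one third of the internal central charge excess. The pressure $P$ is that of radiation. At leading order in the spatial curvature the vacuum energy is extensive, so $\Lambda_1=E_{\rm vac}/V_0$.

Take a Bianchi IX metric with radii $a_i$, where $a_1=a_2$ is required by the $Z_3$ identification. The action reduces to (2.2), with $\chi_i=\ln(a_i/\sqrt K)$, a flat field metric, and
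$$U=\frac1{21}+\frac{\sum_ia_i^4-2\sum_{i<j}a_i^2a_j^2+K^2}{(a_1a_2a_3)^2}. \tag{3.23}$$
Setting $a_i^2=K(1+b_i)$, this becomes
$$U=U_0+\frac{\Sigma+2b_1b_2b_3}{K\prod_i(1+b_i)},\qquad \Sigma=\sum_ib_i^2. \tag{3.24}$$
As a check, (3.24) reproduces the exact worldsheet values of $U_0$ and of the mass, $m^2=8/K$. With $w=V/V_0$, the one-loop energy is
$$E=-|E_{\rm vac}|\,w+E_r\,w^{-1/3}. \tag{3.25}$$

Choose $D=\{\Sigma\leq3/16\}$. The inequalities between means give, on $D$,
$$|b_1b_2b_3|\leq\frac\Sigma{12},\qquad \sum_ib_i\leq\frac34,\qquad w^2=\prod_i(1+b_i)\leq\Big(\frac54\Big)^3 .$$
Thus $U\geq U_0$ on $D$, and we may take
$$\Delta=\frac{2}{25K}=0.56\,U_0,\qquad E_*=\Big(\frac54\Big)^{3/2}|E_{\rm vac}|-\Big(\frac45\Big)^{1/2}E_r . \tag{3.26}$$
The same inequalities give
$$K\prod_i(1+b_i)\sum_jb_j\frac{\partial U}{\partial b_j}\;\geq\;\frac32\Sigma-\frac78\Sigma ,$$
so $b=0$ is the only critical point in $D$.

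For the data $\chi=\dot\chi=0$ we have $y_0={\cal E}/U_0$, and (3.19) reads
$$E_*<1.56\,{\cal E}. \tag{3.27}$$
Without radiation, $E_*=1.398\,{\cal E}$. The inequality continues to hold for all $0\leq E_r\leq|E_{\rm vac}|/5$. So the open set is not empty. The margin in (3.27) also leaves room for departures from extensivity.

Along all these solutions the radii are bounded above and below. The quantities $\dot\chi$, $\ddot\chi$, $\dot y/y$ and $\ddot y/y$ are bounded, and therefore so is the curvature in both frames. From (3.19) and (3.26), the coupling obeys
$$e^{2\phi}|\Lambda_1|=\frac{|E_{\rm vac}|\,w}{y}<2U_0<\frac1{150}. \tag{3.28}$$
The Einstein frame volume, proportional to $y^{3/2}V^{-1/2}$, is bounded below and diverges as $t\to\pm\infty$. The string frame temperature is proportional to $w^{-1/3}$ and varies only by a bounded factor. A gas that starts cold enough never approaches the Hagedorn temperature.

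It remains to check completeness. The three Killing vectors of the right-moving $SU(2)$ form an orthonormal frame of the round metric. The round norm of the spatial momentum of a geodesic is therefore conserved. In both frames the radii are bounded below, so the derivative of cosmic time with respect to the affine parameter is bounded. Cosmic time has infinite range in both frames, since $e^{-\phi}$ is bounded below. *Every geodesic is complete.* This establishes (III).

#### 3.3.2 Stability

The massless scalars $\chi^{ia}$ multiply $J^i\bar J^a$ with commuting left-moving currents. At tree level they interact like the components of a $G_R$ gauge field along a torus. They have no cubic potential. Their quartic potential is the Yang–Mills term $\sum_{i<j}|[\chi^i,\chi^j]|^2\geq0$, and commuting configurations are exactly marginal. The minimum of $U$ is thus degenerate, and stability needs a separate argument.

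*Consider (2.2) with finitely many fields. Let $U$ be real-analytic, with a local minimum $U_0>0$ at $\chi=0$. Suppose that a solution has $(\chi,\dot\chi,1/y)\to0$ as $t\to\pm\infty$. Then every solution with sufficiently close initial data exists for all time, has $y\to\infty$ at both ends, and has $\chi$ converging to points near $0$.*

The solutions of Section 3.3.1 remain solutions when fields charged under $G_R$ are added, so they provide the reference solution.

The proof adapts an argument of Haraux and Jendoubi [25]. It uses the Łojasiewicz inequality [26]: near a critical point of an analytic function there are $\vartheta\in(0,\frac12]$ and $C$ such that
$$|U-U_0|^{1-\vartheta}\leq C|\nabla U|. \tag{3.29}$$
Set $p=\dot\chi$ and $\xi=1/y$. On the branch $\dot y>0$ the equations are
$$\dot\xi=-\gamma\xi,\qquad D_tp=-\gamma p-\nabla U-\xi\nabla E,\qquad \gamma=\sqrt{|p|^2+2U+2\xi E}. \tag{3.30}$$
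Near the origin $\gamma$ is close to $2Q$. Define
$${\cal L}=\frac12|p|^2+U-U_0+\lambda\langle\nabla U,p\rangle+M\xi^2 . \tag{3.31}$$
Its derivative is
$$\dot{\cal L}=-\gamma|p|^2-\xi\langle\nabla E,p\rangle-2M\gamma\xi^2+\lambda\Big[\nabla^2U(p,p)-\gamma\langle\nabla U,p\rangle-|\nabla U|^2-\xi\langle\nabla U,\nabla E\rangle\Big].$$
Choose $\lambda>0$ small, and then $M$ large. With $X=|p|+|\nabla U|+\xi$, we obtain $\dot{\cal L}\leq-c_1X^2$ for some $c_1>0$.

Near a minimum, $|\nabla U|^2$ is bounded by a multiple of $U-U_0$. So for small $\lambda$, ${\cal L}$ is positive and controls $|p|^2+\xi^2$. By (3.29), ${\cal L}^{1-\vartheta}\leq c_2X$. Therefore
$$-\frac{d}{dt}{\cal L}^\vartheta\geq\frac{\vartheta c_1}{c_2}\,|\dot\chi|. \tag{3.32}$$
The total distance travelled by $\chi$ is thus bounded by a multiple of the initial value of ${\cal L}^\vartheta$. A solution that comes close enough to the origin stays near it and converges.

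The same argument applies as $t\to-\infty$. On the finite interval in between, solutions depend continuously on their data. This establishes (IV).

#### 3.3.3 Range of validity

Along (3.16), the corrections to the action are governed by
$$\alpha'Q^2=\frac1{630},\qquad \alpha'e^{2\phi}|\Lambda_1|\leq\frac{1}{315}\,\frac{|E_{\rm vac}|}{{\cal E}},\qquad \frac{\alpha'}{a^2}=\frac1{45}. \tag{3.33}$$
The last of these is already treated exactly in $U_0$, in the masses and in $E_{\rm vac}$. Without a gas, (3.10) and (3.16) also bound Newton's constant, $G=e^{2\phi}/8\pi<\alpha'/150$.

Higher genus terms in the potential make $E$ a function of $\chi$ and $1/y$. The proof of Section 3.3.2 is unchanged by this, so the solutions persist under sufficiently small corrections of that kind. We have not computed the genus-two term or the higher derivative terms. That they are small rests on power counting with (3.33). The stability result covers finite sets of modes, and is not a theorem about the full field equations.

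## 4 Conclusions

We have found four-dimensional string cosmologies that contract, bounce and expand without leaving the perturbative regime. The central charge excess drives the dilaton, and the negative one-loop energy reflects it. Spatial curvature then allows the Einstein frame scale factor to turn around while the null energy condition holds. Both sources are determined by an explicit tachyon-free worldsheet theory, and the sign of the one-loop term is proved. To our knowledge this is the first such example.

Compared with the bounces of [5], there is no brane, no kink in the metric, no assumed equation of state at the string scale and no tuning of the initial data. In four dimensions a different mechanism was needed, since the S-brane solutions are incompatible with the exact one-loop thermodynamics.

The price is that the Universe is small. Its radius in the string frame stays near $\sqrt{45}\,l_s$, compared with $\sqrt7\,l_s$ for the largest internal sphere. It grows without bound only in Planck units, and it has no radiation dominated era. The model is therefore an existence result, not a realistic cosmology. A compact, tachyon-free internal theory with a smaller central charge excess, and with negative vacuum energy, would allow a larger three-sphere and a slower bounce by the same mechanism.
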